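\documentclass[12pt,reqno]{amsart}

\numberwithin{equation}{section}

\usepackage{amssymb}
\usepackage{fullpage}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{notation*}{Notation}

\def\F{\mathbb F_2}
\def\rad#1{\mathrm{Rad}(#1)}
\def\nuc#1{\mathrm{Nuc}(#1)}

\begin{document}

\title{On alternative loop rings in characteristic two}
\author{Claude}
\date{Autonomous unpublished manuscript}

\keywords{RA2 loop, Moufang loop, alternative loop ring, conjugation in Moufang loops, modular isomorphism problem}

\subjclass{20N05, 17D05}

\begin{abstract}
We classify RA2 loops, the loops whose loop rings in characteristic $2$ are alternative but not associative. A loop, finite or infinite, is RA2 if and only if it is a nonassociative Moufang loop with derived subloop of order $2$, or it is isomorphic to a loop $O(A,*,\lambda,\mu)$ built from an abelian group $A$, an automorphism $*$ of order $2$, and two fixed points of $*$. Both families are given by explicit multiplication formulas, and the RA2 loops outside the first family are determined up to isomorphism. We also show that the modular isomorphism problem has a negative answer for RA2 loops, already in order $32$.
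\end{abstract}

\maketitle

\section{Introduction}\label{Sc:Introduction}

The theory of alternative loop rings dates from $1983$ \cite{Goodaire1983}. In characteristic different from $2$, the underlying loops were determined within a few years \cite{CG1986}. Many more loops qualify in characteristic $2$, and the problem of classifying them goes back to the $1990$ paper of Chein and Goodaire \cite{CG1990}.

A loop is an \emph{RA2 loop} if its loop ring over a commutative associative unital ring of characteristic $2$ is alternative but not associative. In this paper we determine all RA2 loops, with no finiteness assumptions. Our principal results are Theorem \ref{Th:Main} (every RA2 loop belongs to one of two explicit families), Theorem \ref{Th:Iso} (the isomorphism types of the loops of the second family that are not in the first), and Theorem \ref{Th:MIP} (nonisomorphic RA2 loops of order $2^m$ with isomorphic loop rings in characteristic $2$, for every $m\ge 5$).

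\subsection{A short survey of alternative loop rings}

Alternative rings satisfy the Moufang identities, so a loop with an alternative loop ring is a Moufang loop. Few Moufang loops have this property. The nonassociative loops that have it in characteristic different from $2$ are called \emph{RA loops}. They are certain Chein doubles $M(G,*,g_0)$ \cite{CheinMem} of the groups $G$ with $G/Z(G)\cong C_2\times C_2$, cf.~\cite{CG1986,GJM}. Finite indecomposable RA loops were listed by Jespers, Leal and Polcino Milies \cite{JLM}, and finitely generated ones by Cornelissen and Polcino Milies \cite{CornelissenMilies}. The structure theorem for RA loops underlies the monograph \cite{GJM} on units, Wedderburn decompositions and isomorphism problems.

The work closest to the present paper is \cite{CG1990}, where Chein and Goodaire characterized RA2 loops by conditions on their nonassociating triples, derived structural properties from these conditions, and gave examples. Known RA2 loops include the RA loops, the nonassociative code loops \cite{CGCode} and, more generally, all nonassociative Moufang loops with derived subloop of order $2$, cf.~\cite{CGUnique,CGCode}. They also include the Chein doubles $M(G,2)$ of nonabelian generalized dihedral groups, so an RA2 loop need not be nilpotent and its derived subloop can be arbitrarily large. To our knowledge, no description of all RA2 loops has been available, even in the finite case.

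Results on the corresponding loop rings have therefore been obtained without a structure theorem, or for particular loops. Goodaire \cite{Goodaire1995} proved that the augmentation ideal is nilpotent for RA2 loops of order $2^m$ over fields of characteristic $2$. Sidana and Sharma \cite{SidanaSharma} studied the unit loops for Chein doubles of dihedral groups. See \cite{GoodaireHistory} for the history of the subject, and \cite{GoodaireRobinson,Kunen} for right alternative loop rings, where characteristic $2$ is again exceptional.

\subsection{An outline of the results}

The first family of RA2 loops consists of the nonassociative Moufang loops $L$ with $|L'|=2$. These are abelian groups twisted by a cubic polynomial, cf.~Proposition \ref{Pr:Twisted}. The second family depends on the following data.

\begin{definition}\label{Df:Quadruple}
A \emph{Cayley quadruple} $(A,*,\lambda,\mu)$ consists of an abelian group $A$, an automorphism $c\mapsto c^*$ of $A$ of order exactly $2$, and elements $\lambda,\mu\in A$ fixed by $*$.
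\end{definition}

Let $E=\F^2$. For $i=(i_1,i_2)$ and $j=(j_1,j_2)$ in $E$ put $\kappa(i,j)=\lambda^{i_1j_1}\mu^{i_2j_2}$, reading the exponents as $0$ or $1$. Denote by $O(A,*,\lambda,\mu)$ the set $A\times E$ with multiplication
\begin{equation}\label{Eq:Mult}
    (c,i)(d,j)=\left\{\begin{array}{ll}
        (cd,\,j),&\text{ if }i=0,\\
        (cd^*\kappa(i,j),\,i+j),&\text{ if }i\ne 0\text{ and }j\in\{0,i\},\\
        (c^*d^*\kappa(i,j),\,i+j),&\text{ if $i$, $j$ are linearly independent}.
    \end{array}\right.
\end{equation}
This is an RA2 loop by Theorem \ref{Th:Construction}. For $A=C_3$ and $\lambda=\mu=1$ it is the smallest nonassociative Moufang loop $M(S_3,2)$. Theorem \ref{Th:Main} states:

\medskip

\emph{A loop $L$ is an RA2 loop if and only if $L$ is a nonassociative Moufang loop with $|L'|=2$, or $L\cong O(A,*,\lambda,\mu)$ for some Cayley quadruple $(A,*,\lambda,\mu)$.}

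\medskip

We claim no novelty for the two constructions. The first is a form of the known description of Moufang loops with a unique nonidentity commutator and associator \cite{CGUnique,Hsu}. The second is a special Chein double $M(G,*,g_0)$ written in symmetric coordinates, and its loop ring arises from $\F A$ by two steps of the Cayley--Dickson process. What is new is that there are no other RA2 loops.

In Section \ref{Sc:Properties} we show that for $|L'|>2$ the loop $L=O(A,*,\lambda,\mu)$ has a complete isomorphism invariant. It consists of $A$, the automorphism $*$, and the subgroup generated by $\lambda$, $\mu$ and all norms $cc^*$. Section \ref{Sc:MIP} contains the counterexample to the modular isomorphism problem. The classification does not depend on it.

The last three sections prove that the list is complete. The following notion is central there. By the \emph{conjugates} of an element $a$ of a Moufang loop $L$ we mean the elements $a^x=x^{-1}ax$ with $x\in L$.

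\begin{definition}\label{Df:Axis}
An \emph{axis} of an RA2 loop $L$ is an element $a\notin\nuc{L}$ with exactly two conjugates. For an axis $a$, define $\chi_a:L\to\F$ and $\beta_a:L\times L\to\F$ by
\begin{equation}\label{Eq:Beta}
    \chi_a(x)=\left\{\begin{array}{ll}0,&\text{ if }a^x=a,\\ 1,&\text{ if }a^x\ne a,\end{array}\right.
    \qquad \beta_a(x,y)=\chi_a(xy)+\chi_a(x)+\chi_a(y).
\end{equation}
The axis $a$ is \emph{pure} if $xy=yx$ whenever $\beta_a(x,y)=1$.
\end{definition}

Every nonassociative $3$-generated subloop of an RA2 loop $L$ contains an axis of $L$, cf.~Corollary \ref{Cr:AxesExist}. In a group, $\chi_a$ would be a homomorphism. In an RA2 loop its defect $\beta_a$ is an alternating bimultiplicative form that determines all associators involving $a$, cf.~Proposition \ref{Pr:Form}. If some axis $a$ is pure, then the radical of $\beta_a$ is the group $A$ of a Cayley quadruple (Proposition \ref{Pr:Pure}). If no axis is pure, then $|L'|=2$ (Proposition \ref{Pr:NoPure}).

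Polarization of commutators is a standard tool for code loops \cite{Griess,Hsu}. Dr\'apal and Vojt\v echovsk\'y \cite{DV} used an alternating biadditive defect and its radical to study conjugations on abelian normal subgroups of Moufang loops.

Note that we construct all loops of the first family but do not sort them into isomorphism classes. They carry arbitrary nonzero alternating trilinear forms over $\F$ as invariants, so a list comparable to Theorem \ref{Th:Iso} is not to be expected.

\section{Background}\label{Sc:Background}

\subsection{Loops}

We refer to \cite{Pflugfelder} for loop theory. The \emph{nucleus} $\nuc{L}$ of a loop $L$ is the subloop of elements that associate with every pair of elements, in every position. The \emph{center} $Z(L)$ consists of the nuclear elements that commute with all elements. The \emph{derived subloop} $L'$ is the least normal subloop for which the quotient is an abelian group. Subgroups of the center are normal, and a normal subloop of order $2$ is central. The complement of a proper subloop generates the whole loop.

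A loop is \emph{Moufang} if it satisfies $xy\cdot zx=(x\cdot yz)x$. Moufang's theorem says that three elements of a Moufang loop that associate in some order generate a group. In particular, any two elements generate a group. We will often use the following consequence without comment: if two triples generate the same subloop and one of them does not associate, then neither does the other.

\subsection{Forms}\label{Ss:Forms}

A mapping $\beta:L\times L\to\F$ is \emph{bimultiplicative} if it is a homomorphism to $(\F,+)$ in each argument, and \emph{alternating} if $\beta(x,x)=0$ for all $x$. Let $\beta$ have both properties, so that it is also symmetric. Its \emph{radical}
\begin{displaymath}
    \rad{\beta}=\{x\in L:\beta(x,y)=0\text{ for all }y\in L\}
\end{displaymath}
is the kernel of the homomorphism $x\mapsto\beta(x,-)$. Hence it is a normal subloop, and $L/\rad{\beta}$ is a vector space over $\F$ on which $\beta$ is nondegenerate.

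For any $x,y\notin\rad{\beta}$ there is $z\in L$ with $\beta(x,z)=\beta(y,z)=1$. Indeed, if $\beta(x,z_1)=\beta(y,z_2)=1$, then one of $z_1$, $z_2$, $z_1z_2$ will do.

\subsection{Alternative rings}

All rings are unital and of characteristic $2$ from now on, so signs can be ignored. Put $[x,y]=xy+yx$ and $(x,y,z)=xy\cdot z+x\cdot yz$. A ring is \emph{alternative} if $(x,y,z)$ vanishes whenever two arguments coincide. The associator is then symmetric in its three arguments, the Moufang identities hold, and any two elements generate an associative subring. We need three more standard identities of alternative rings \cite{BruckKleinfeld,ZSSS}:
\begin{align}
    [xy,z]&=x[y,z]+[x,z]y+(x,y,z),\label{Eq:A1}\tag{A1}\\
    (xy,z,w)+(zy,x,w)&=(y,z,w)x+(y,x,w)z,\label{Eq:A2}\tag{A2}\\
    (xy,z,w)&=x(y,z,w)+(x,z,w)y+(x,y,[z,w]).\label{Eq:A3}\tag{A3}
\end{align}
Identity \eqref{Eq:A1} follows by expanding both sides and using the symmetry of the associator. Identity \eqref{Eq:A2} linearizes the Moufang identity in the form $(xy,x,w)=(y,x,w)x$. Identity \eqref{Eq:A3} is the sum of an instance of \eqref{Eq:A2} and the identity $(xy,z,w)+(x,yz,w)+(x,y,zw)=x(y,z,w)+(x,y,z)w$, which holds in every ring of characteristic $2$.

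By \eqref{Eq:A1}, an element that commutes with all elements also associates with all pairs of elements. Such an element is called \emph{central}, and it can be moved freely within products.

\subsection{Loop rings}

Let $R$ be a nonzero commutative associative ring. The \emph{loop ring} $RL$ is the free $R$-module with basis $L$, with the multiplication of $L$ extended bilinearly. It is alternative if and only if the associator, restricted to $L^3$, is symmetric and vanishes whenever two arguments coincide. This condition does not depend on $R$, and we therefore work in $\F L$. Multiplication by an element of $L$ permutes the basis, so it annihilates no nonzero element of $\F L$.

\begin{notation*}
Even for $x,y,z\in L$, the symbols $[x,y]$ and $(x,y,z)$ denote the commutator and the associator in the ring $\F L$. Thus $(x,y,z)\ne 0$ means that $x$, $y$, $z$ do not associate in $L$.
\end{notation*}

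The next observation underlies the analysis of triples in \cite{CG1990}.

\begin{lemma}\label{Lm:TwoValues}
Let $L$ be an RA2 loop and let $x,y,z\in L$ satisfy $(x,y,z)\ne 0$. Then the twelve products of $x$, $y$, $z$, in all orders and bracketings, take exactly two values $p$, $q$, and $(x,y,z)=p+q$.
\end{lemma}
\begin{proof}
Let $p=xy\cdot z$ and $q=x\cdot yz$. Since the associator is symmetric, the two bracketings of each ordering of $x$, $y$, $z$ are basis elements with sum $p+q\ne 0$.
\end{proof}

\section{RA2 loops obtained by twisting abelian groups}\label{Sc:Twisted}

In this section we describe the first family. The result is essentially known \cite{CGUnique,Hsu}, and we include a short proof.

\begin{definition}\label{Df:Twisted}
Let $B$ be an abelian group and $s\in B$ an element of order $2$. Choose a totally ordered basis $(e_i)$ of the $\F$-vector space $B/B^2\langle s\rangle$, and write $x_i$ for the coordinates of the image of $x\in B$. Given constants $\gamma_{ij},\alpha_{ijk}\in\F$, with at least one $\alpha_{ijk}\ne 0$, let
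\begin{equation}\label{Eq:Theta}
    \theta(x,y)=\sum_{i<j}\gamma_{ij}x_iy_j+\sum_{i<j<k}\alpha_{ijk}(x_iy_jy_k+y_ix_jy_k+y_iy_jx_k).
\end{equation}
The set $B$ with multiplication $x\circ y=xys^{\theta(x,y)}$ will be denoted by $B_\theta$.
\end{definition}

\begin{proposition}\label{Pr:Twisted}
The following conditions are equivalent for a loop $L$:
\begin{enumerate}
\item[(i)] $L$ is a nonassociative Moufang loop with $|L'|=2$,
\item[(ii)] $L$ is an RA2 loop with $|L'|=2$,
\item[(iii)] $L$ is isomorphic to some $B_\theta$.
\end{enumerate}
\end{proposition}
\begin{proof}
(iii) $\Rightarrow$ (ii): The function $\theta$ depends only on the cosets modulo $\langle s\rangle$, and $\theta(1,x)=\theta(x,1)=0$. Hence $B_\theta$ is a loop, $s$ is central in it, and $B_\theta/\langle s\rangle=B/\langle s\rangle$. Since $\theta$ is linear in its first argument,
\begin{equation}\label{Eq:Det}
    \theta(x,y)+\theta(xy,z)+\theta(y,z)+\theta(x,yz)
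    =\sum_{i<j<k}\alpha_{ijk}\det\begin{pmatrix}x_i&x_j&x_k\\ y_i&y_j&y_k\\ z_i&z_j&z_k\end{pmatrix}.
\end{equation}
The associator of $x$, $y$, $z$ in $\F B_\theta$ is this scalar times $xyz+xyzs$, the products being taken in $B$. It is symmetric, it vanishes on repeated arguments, and it is not identically zero.

The implication (ii) $\Rightarrow$ (i) is clear.

(i) $\Rightarrow$ (iii): Let $L'=\{1,s\}$. Define $\F$-valued functions $\gamma$ and $\alpha$ by $xy=(yx)s^{\gamma(x,y)}$ and $xy\cdot z=(x\cdot yz)s^{\alpha(x,y,z)}$. Then
\begin{displaymath}
    [x,y]=\gamma(x,y)(1+s)xy,\qquad (x,y,z)=\alpha(x,y,z)(1+s)(xy\cdot z).
\end{displaymath}
After multiplication by $1+s$, a product of loop elements depends neither on order nor on bracketing. By Moufang's theorem, $\alpha$ is symmetric and vanishes on repeated arguments, so $\F L$ is alternative. As $(1+s)^2=0$, the identities \eqref{Eq:A1} and \eqref{Eq:A3} become
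\begin{displaymath}
    \gamma(xy,z)=\gamma(x,z)+\gamma(y,z)+\alpha(x,y,z),\qquad \alpha(xy,z,w)=\alpha(x,z,w)+\alpha(y,z,w).
\end{displaymath}
Let $V$ be the quotient of $L/L'$ by its subgroup of squares. It follows that $\alpha$ is an alternating trilinear form on $V$, and then that $\gamma$ is also defined on $V$.

Choose a totally ordered basis $(e_i)$ of $V$ and define $\theta$ by \eqref{Eq:Theta} with $\gamma_{ij}=\gamma(e_i,e_j)$ and $\alpha_{ijk}=\alpha(e_i,e_j,e_k)$. The right hand side of \eqref{Eq:Det} equals $\alpha(x,y,z)$, so $x\bullet y=(xy)s^{\theta(x,y)}$ makes the set $L$ into a group $B$. The commutator of $x$ and $y$ in $B$ is the central element $s^{\gamma(x,y)+\theta(x,y)+\theta(y,x)}$. The exponent is therefore bilinear on $V$, and it vanishes on pairs of basis vectors. Hence $B$ is abelian and $L=B_\theta$.
\end{proof}

\section{RA2 loops obtained from Cayley quadruples}\label{Sc:Cayley}

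In this section we verify that \eqref{Eq:Mult} defines an RA2 loop, and we give a criterion for mapping its loop ring into another alternative ring.

\begin{theorem}\label{Th:Construction}
If $(A,*,\lambda,\mu)$ is a Cayley quadruple, then $O(A,*,\lambda,\mu)$ is an RA2 loop.
\end{theorem}
\begin{proof}
It is clear from \eqref{Eq:Mult} that $(1,0)$ is a neutral element and that all translations are bijective. Write $c^{[0]}=c$ and $c^{[1]}=c^*$. For $i,j\in E$ let $\omega(i,j)=i_1j_2+i_2j_1$, and let $\nu(i)\in\F$ be $1$ exactly when $i\ne 0$. Then $\nu(i+j)=\nu(i)+\nu(j)+\omega(i,j)$, and \eqref{Eq:Mult} reads
\begin{displaymath}
    (c,i)(d,j)=\big(c^{[\omega(i,j)]}d^{[\nu(i)]}\kappa(i,j),\,i+j\big).
\end{displaymath}
The element $K=\kappa(i,j)\kappa(i+j,k)$ is fixed by $*$. It is symmetric in $i$, $j$, $k$, since the exponent of $\lambda$ is $1$ when at least two of $i_1$, $j_1$, $k_1$ equal $1$ and is $0$ otherwise, and similarly for $\mu$. Hence both bracketings of $(c,i)(d,j)(f,k)$ have the form $(c^{[\varepsilon_1]}d^{[\varepsilon_2]}f^{[\varepsilon_3]}K,\,i+j+k)$, where $(\varepsilon_1,\varepsilon_2,\varepsilon_3)$ is, respectively,
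\begin{gather*}
    \big(\omega(i,j)+\omega(i+j,k),\ \nu(i)+\omega(i+j,k),\ \nu(i+j)\big),\\
    \big(\omega(i,j+k),\ \nu(i)+\omega(j,k),\ \nu(i)+\nu(j)\big).
\end{gather*}
The two vectors differ by $(\omega(j,k),\omega(i,k),\omega(i,j))$. The associator thus vanishes unless $i$, $j$, $k$ span $E$. In the remaining cases the sum in $\F A$ of the two monomials $c^{[\varepsilon_1]}d^{[\varepsilon_2]}f^{[\varepsilon_3]}$ is as follows, where $l$, $m$ is any basis of $E$:
\begin{equation}\label{Eq:Table}
\begin{array}{ll@{\qquad\qquad}ll}
    (i,j,k)&\text{sum}&(i,j,k)&\text{sum}\\ \hline
    (0,l,m)&(c+c^*)d^*f^*&(m,l,l)&c(df^*+d^*f)\\
    (l,0,m)&(d+d^*)c^*f^*&(l,m,l)&d(cf^*+c^*f)\\
    (l,m,0)&(f+f^*)c^*d^*&(l,l,m)&f(cd^*+c^*d)\\
    (l,m,l+m)&cdf+c^*d^*f^*&&
\end{array}
\end{equation}
The table shows that the associator is symmetric in $(c,i)$, $(d,j)$, $(f,k)$ and vanishes when two of them coincide. Its first entry is nonzero when $c\ne c^*$.
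\end{proof}

We identify $c\in A$ with $(c,0)$, and we extend $*$ linearly to $\F A$.

\begin{lemma}\label{Lm:Recognition}
Let $(A,*,\lambda,\mu)$ be a Cayley quadruple, $S$ an alternative ring, $\varphi:\F A\to S$ a unital homomorphism, and $u,v\in S$. Suppose that:
\begin{enumerate}
\item[(i)] $\varphi(\lambda)$, $\varphi(\mu)$ and $\varphi(c+c^*)$ are central in $S$, for all $c\in A$,
\item[(ii)] $uv=vu$, $u^2=\varphi(\lambda)$ and $v^2=\varphi(\mu)$,
\item[(iii)] $[\varphi(c),x]=\varphi(c+c^*)x$ for all $c\in A$ and $x\in\{u,v,uv\}$.
\end{enumerate}
Then $(c,i)\mapsto\varphi(c)\cdot u^{i_1}v^{i_2}$ extends to a homomorphism $\F O(A,*,\lambda,\mu)\to S$.
\end{lemma}
\begin{proof}
We suppress $\varphi$ and write $t_c=c+c^*$ and $w_i=u^{i_1}v^{i_2}$. Then $w_iw_j=\kappa(i,j)w_{i+j}$ by (ii). Let $x=w_i$ with $i\ne 0$, and let $c,d\in A$. By (iii) we have $xc=c^*x$, and \eqref{Eq:A1} gives
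\begin{displaymath}
    (c,d,x)=[cd,x]+c[d,x]+[c,x]d=(t_{cd}+ct_d+t_cd^*)x=0.
\end{displaymath}
Using the Moufang identity for the last product, we obtain
\begin{equation}\label{Eq:Rules}
    c\cdot dx=cd\cdot x,\qquad cx\cdot d=c\cdot xd=cd^*\cdot x,\qquad cx\cdot dx=xc^*\cdot dx=(x\cdot c^*d)x=cd^*\cdot x^2.
\end{equation}
This covers the first two cases of \eqref{Eq:Mult}.

Let $W=\{dw_k:d\in A,\ k\ne 0\}$. By \eqref{Eq:Rules}, $[c,p]=t_cp$ for all $p\in W$. If $p$, $q$ and $pq$ lie in $W$, then \eqref{Eq:A1} yields
\begin{equation}\label{Eq:W}
    (c,p,q)=[pq,c]+p[q,c]+[p,c]q=t_c\,pq.
\end{equation}
Now let $y=w_j$ with $j\notin\{0,i\}$. Then $xy\in W$, so by \eqref{Eq:W}
\begin{displaymath}
    x\cdot dy=x\cdot yd^*=xy\cdot d^*+t_d\,xy=d\cdot xy+t_d\,xy=d^*\cdot xy\in W.
\end{displaymath}
Applying \eqref{Eq:W} with $p=x$ and $q=dy$, we get $cx\cdot dy=(c+t_c)(x\cdot dy)=c^*d^*\cdot xy$, which is the third case of \eqref{Eq:Mult}.
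\end{proof}

\section{Properties of the loops obtained from Cayley quadruples}\label{Sc:Properties}

For a Cayley quadruple $(A,*,\lambda,\mu)$, consider the subgroups
\begin{displaymath}
    A^+=\{c\in A:c^*=c\},\qquad N(A)=\{cc^*:c\in A\},\qquad D(A)=\{c^{-1}c^*:c\in A\}.
\end{displaymath}
Since $c^2=cc^*$ for $c\in A^+$, the quotient $A^+/N(A)$ is a vector space over $\F$.

\begin{proposition}\label{Pr:Properties}
Let $L=O(A,*,\lambda,\mu)$ and $c\in A$. Then:
\begin{enumerate}
\item[(i)] $A\unlhd L$, $L/A\cong E$, and elements of distinct nontrivial cosets of $A$ commute,
\item[(ii)] $(c,i)^2=cc^*\lambda^{i_1}\mu^{i_2}$ if $i\ne 0$,
\item[(iii)] $c^x=c^*$ and $[c,x]=(c+c^*)x$ for all $x\in L\setminus A$, and $c+c^*$ is central in $\F L$,
\item[(iv)] $\nuc{L}=Z(L)=A^+$ and $L'=D(A)$,
\item[(v)] if $|L'|>2$, then $A$ is the set of all elements of $L$ with at most two conjugates.
\end{enumerate}
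\end{proposition}
\begin{proof}
Parts (i)--(iii) are immediate from \eqref{Eq:Mult}.

(iv) The elements of $A^+$ commute with all elements, so they are central. By the first entry of \eqref{Eq:Table}, no other element is nuclear. The subgroup $D(A)$ consists of the loop commutators $c^{-1}c^x$. It is invariant under $*$, and $*$ acts trivially on $A/D(A)$. Reducing the first coordinate modulo $D(A)$ is therefore a homomorphism with kernel $D(A)$ onto an abelian group.

(v) The elements of $A$ have at most two conjugates by (iii). An element $x\notin A$ has the conjugates $x^c=c^{-1}c^*\cdot x$, so it has at least $|D(A)|$ of them.
\end{proof}

\begin{theorem}\label{Th:Iso}
For $k=1,2$ let $L_k=O(A_k,*,\lambda_k,\mu_k)$, and suppose that $|L_k'|>2$. Then $L_1\cong L_2$ if and only if there is an isomorphism $A_1\to A_2$ that commutes with $*$ and maps $\langle\lambda_1,\mu_1\rangle N(A_1)$ onto $\langle\lambda_2,\mu_2\rangle N(A_2)$.
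\end{theorem}
\begin{proof}
We use Proposition \ref{Pr:Properties} throughout. An isomorphism $L_1\to L_2$ maps $A_1$ onto $A_2$ by (v) and commutes with $*$ by (iii). By (ii), the subgroup $\langle\lambda_k,\mu_k\rangle N(A_k)$ is generated by the squares of the elements of $L_k\setminus A_k$, so it is preserved as well.

For the converse we may assume that $A_1=A_2=A$ and that the given isomorphism is the identity. The linear mappings $q_k:E\to A^+/N(A)$, $q_k(i)=\lambda_k^{i_1}\mu_k^{i_2}N(A)$, have the same image, and hence they differ by an automorphism of $E$. So there is a basis $i$, $j$ of $E$ with $q_2(i)=\lambda_1N(A)$ and $q_2(j)=\mu_1N(A)$. By (ii), there are $u\in A\times\{i\}$ and $v\in A\times\{j\}$ in $L_2$ such that $u^2=\lambda_1$ and $v^2=\mu_1$. Lemma \ref{Lm:Recognition} with $S=\F L_2$ now gives a homomorphism $L_1\to L_2$. It is the identity on $A$ and permutes the cosets of $A$, so it is bijective.
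\end{proof}

\section{A note on the modular isomorphism problem}\label{Sc:MIP}

The modular isomorphism problem asks whether a group, or a loop, of order $p^m$ is determined by its algebra over a field of characteristic $p$. For RA loops it was studied by de Barros and Polcino Milies \cite{BarrosMilies}. For groups it was answered in the negative by Garc\'ia-Lucas, Margolis and del R\'io \cite{GMR}, whose examples have order at least $2^9$. These examples do not carry over to RA2 loops by taking direct products, since no RA2 loop has a nonabelian group as a direct factor (by Theorem \ref{Th:Main} and Proposition \ref{Pr:Properties}(iv)).

The loops $O(A,*,\lambda,\mu)$ provide counterexamples from order $2^5$ on. As in the treatment of the group case by Margolis and Sakurai \cite{MargolisSakurai}, one generator is replaced by a sum of three basis elements.

\begin{theorem}\label{Th:MIP}
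Let $n\ge 2$ and $A=\langle a\rangle\times\langle\mu\rangle$, where $|a|=2^n$ and $|\mu|=2$. Let $*$ and $\dagger$ be the automorphisms of $A$ that fix $\mu$ and satisfy $a^*=a^{-1}$ and $a^\dagger=a^{-1}\mu$. Then the RA2 loops
\begin{displaymath}
    L=O(A,*,1,\mu)\quad\text{and}\quad M=O(A,\dagger,1,\mu)
\end{displaymath}
of order $2^{n+3}$ are not isomorphic, but $RL\cong RM$ for every commutative associative ring $R$ of characteristic $2$.
\end{theorem}
\begin{proof}
We have $cc^*=1$ for all $c\in A$, while $cc^\dagger$ takes each of the values $1$ and $\mu$ on half of $A$. By Proposition \ref{Pr:Properties}(ii), there are $|A|$ involutions in $L\setminus A$ and $3|A|/2$ involutions in $M\setminus A$. The total numbers of involutions therefore differ, and $L\not\cong M$.

It remains to show that $\F M\cong\F L$. In $S=\F L$ let $u=(1,(1,0))$, $v=(1,(0,1))$, $t=a+a^{-1}$ and
\begin{displaymath}
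    b=a+u+v.
\end{displaymath}
The elements $t$ and $\mu$ are central, $u^2=1$, $v^2=\mu$, and $u$, $v$, $uv$ commute with each other. Therefore
\begin{equation}\label{Eq:bx}
    [b,x]=[a,x]=tx\quad\text{for }x\in\{u,v,uv\}.
\end{equation}
Moreover, $b^2=a^2+1+\mu+tu+tv=tb+\mu$, that is, $b(b+t)=\mu$. Let $e=2^{n-1}$. Then $t^e=a^e+a^{-e}=0$, so $(b+t)^e=b^e$ and $b^{2e}=(b(b+t))^e=\mu^e=1$. Hence there is a homomorphism $\varphi:\F A\to S$ with $\varphi(a)=b$ and $\varphi(\mu)=\mu$. It satisfies $\varphi(a+a^\dagger)=b+b^{-1}\mu=t$.

Let $\Lambda$ be the subring of $\F A$ generated by $\mu$ and $a+a^\dagger$. It is fixed pointwise by $\dagger$, and $\varphi(\Lambda)$ is central in $S$. Since $a^2=(a+a^\dagger)a+\mu$, every $c\in A$ can be written as $c=r+r'a$ with $r,r'\in\Lambda$. Then $\varphi(c+c^\dagger)=\varphi(r')t$ is central, and $[\varphi(c),x]=\varphi(r')tx$ for $x\in\{u,v,uv\}$ by \eqref{Eq:bx}.

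Lemma \ref{Lm:Recognition}, applied to $(A,\dagger,1,\mu)$, yields a homomorphism $\F M\to\F L$. Its image contains $u$, $v$, $\mu$ and $a=b+u+v$, so it is surjective. The two algebras have the same finite dimension, and we are done.
\end{proof}

\section{Conjugation in nonassociating triples}\label{Sc:Triples}

We now turn to the proof that Sections \ref{Sc:Twisted} and \ref{Sc:Cayley} account for all RA2 loops. In this section and the next, $L$ is an arbitrary RA2 loop. Our first goal is to produce axes. Parts (i) and (ii) of the following lemma are variants of the conditions on triples in \cite{CG1990}. Part (iii) lets us pass from a triple to the whole loop.

\begin{lemma}\label{Lm:Triple}
Let $g,h,k\in L$ satisfy $(g,h,k)\ne 0$. Then:
\begin{enumerate}
\item[(i)] an odd number of the elements $h$, $k$, $hk$ fail to commute with $g$,
\item[(ii)] if $g^h\ne g$ and $g^k\ne g$, then $g^h=g^k$,
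\item[(iii)] for every $w\in L$, at least one of $(g,w,h)$, $(g,w,kh)$, $(g,wh,k)$ is nonzero.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) By \eqref{Eq:A1}, $(g,h,k)=[hk,g]+h[k,g]+[h,g]k$. By Lemma \ref{Lm:TwoValues}, each of the three summands equals $0$ or $(g,h,k)$. A summand vanishes exactly when the commutator in it does.

(ii) Let $m=h^{-1}g$. The triple $h$, $m$, $k^{-1}$ generates $\langle g,h,k\rangle$, so Lemma \ref{Lm:TwoValues} applies to it. The products $hm\cdot k^{-1}=gk^{-1}$ and $mh\cdot k^{-1}=g^hk^{-1}$ are distinct, and hence $k^{-1}\cdot hm=k^{-1}g$ equals one of them. As $g$ and $k$ do not commute, $k^{-1}g=g^hk^{-1}$, that is, $g^k=g^h$.

(iii) By \eqref{Eq:A2}, $(wh,k,g)+(kh,w,g)+(h,w,g)k=(h,k,g)w\ne 0$.
\end{proof}

\begin{proposition}\label{Pr:Axis}
Let $a,u,v\in L$. If $(a,u,v)\ne 0$ and $a$ commutes with neither $u$ nor $v$, then $a$ is an axis of $L$.
\end{proposition}
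\begin{proof}
Clearly $a\notin\nuc{L}$. Let $a^*=a^u$. By Lemma \ref{Lm:Triple}(i), $a$ does not commute with $vu$. Applying Lemma \ref{Lm:Triple}(ii) with $g=a$ and with $(h,k)$ equal to $(u,v)$, $(u^{-1},v)$ and $(vu,u)$, we get
\begin{displaymath}
    a^*=a^v=a^{u^{-1}}=a^{vu}.
\end{displaymath}
Let $w\in L$. If $(a,w,u)\ne 0$ or $(a,w,vu)\ne 0$, then $a^w\in\{a,a^*\}$ by Lemma \ref{Lm:Triple}(ii). Otherwise $\langle a,w,u\rangle$ is a group, and $(a,wu,v)\ne 0$ by Lemma \ref{Lm:Triple}(iii). Then $a^{wu}\in\{a,a^*\}$ by Lemma \ref{Lm:Triple}(ii). Conjugating by $u^{-1}$ within that group gives $a^w\in\{a^*,a\}$.
\end{proof}

\begin{corollary}\label{Cr:AxesExist}
If $g,h,k\in L$ do not associate, then $\langle g,h,k\rangle=\langle a,u,v\rangle$ for some axis $a$ of $L$ and some $u,v\in L$.
\end{corollary}
\begin{proof}
By Lemma \ref{Lm:Triple}(i), one of $h$, $k$, $hk$ does not commute with $g$. Replacing $(h,k)$ by $(k,h)$ or $(hk,k)$ if necessary, we may assume that $gh\ne hg$. By Lemma \ref{Lm:Triple}(i) again, some $a\in\{g,h,gh\}$ does not commute with $v=k$. Choose $u\in\{g,h\}$ so that $\langle a,u\rangle=\langle g,h\rangle$. Then $au\ne ua$, and Proposition \ref{Pr:Axis} applies.
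\end{proof}

\section{Axes and their properties}\label{Sc:Axes}

Recall $\chi_a$ and $\beta_a$ from \eqref{Eq:Beta}. For an axis $a$ with conjugates $a$ and $a^*$, let
\begin{displaymath}
    t_a=a+a^*\in\F L\quad\text{and}\quad s_a=a^{-1}a^*\in L.
\end{displaymath}

\begin{lemma}\label{Lm:Trace}
Let $a$ be an axis. Then $t_a$ is central in $\F L$, and $[a,x]=\chi_a(x)t_ax$ for all $x\in L$.
\end{lemma}
\begin{proof}
Fix $u\in L$ with $a^u=a^*$, and let $x\in L$. If $a^x\ne a$, then $\{a,a^*\}$ is a conjugacy class of the group $\langle a,x\rangle$. If $(a,u,x)=0$, then $\{a,a^*\}$ is a conjugacy class of the group $\langle a,u,x\rangle$. In both cases $x$ commutes with the class sum $t_a$.

Suppose therefore that $a^x=a$ and $(a,u,x)\ne 0$. As $\langle u,a^*\rangle=\langle a,u\rangle$, Lemma \ref{Lm:Triple}(i) shows that each of the two lists
\begin{displaymath}
    a,\ u,\ au\qquad\text{and}\qquad u,\ a^*,\ ua^*
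\end{displaymath}
contains an odd number of elements that fail to commute with $x$. But $ua^*=au$. Since $x$ commutes with $a$, it also commutes with $a^*$, and hence with $t_a$.

Thus $t_a$ is central. Finally, $[a,x]=x(a^x+a)=\chi_a(x)t_ax$.
\end{proof}

\begin{proposition}\label{Pr:Form}
Let $a$ be an axis. Then
\begin{equation}\label{Eq:Associator}
    (a,x,y)=\beta_a(x,y)\,t_a\,xy
\end{equation}
for all $x,y\in L$. The mapping $\beta_a$ is nonzero, symmetric, alternating and bimultiplicative, and $a\in\rad{\beta_a}$.
\end{proposition}
\begin{proof}
By \eqref{Eq:A1}, $(a,x,y)=[xy,a]+x[y,a]+[x,a]y$, and \eqref{Eq:Associator} follows from Lemma \ref{Lm:Trace}. In particular, $\beta_a(x,y)=1$ if and only if $(a,x,y)\ne 0$. Hence $\beta_a$ is nonzero, symmetric and alternating, and $\beta_a(a,y)=0$ for all $y$.

Let $x,y,z\in L$. Substituting $w=a$ into \eqref{Eq:A3} and using \eqref{Eq:Associator} and Lemma \ref{Lm:Trace}, we obtain $t_ar=0$, where
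\begin{displaymath}
    r=\beta_a(xy,z)\,(xy\cdot z)+\beta_a(y,z)\,(x\cdot yz)+\beta_a(x,z)\,(xz\cdot y)+\chi_a(z)\,(x,y,z).
\end{displaymath}
At most two distinct elements of $L$ occur in this expression. This is obvious if $xy\cdot z=x\cdot yz$, and otherwise it follows from Lemma \ref{Lm:TwoValues}. If the coefficients of $r$ added up to $1$, then $r$ would be a single element of $L$, contradicting $t_ar=0$. The coefficients of $(x,y,z)$ add up to $0$, so $\beta_a(xy,z)+\beta_a(y,z)+\beta_a(x,z)=0$.
\end{proof}

\begin{lemma}\label{Lm:NotPure}
Let $a$ be an axis, and let $x,y\in L$ satisfy $\beta_a(x,y)=1$ and $xy\ne yx$. Then $s_a$ is a central element of order $2$, and $xy=s_a\cdot yx$.
\end{lemma}
\begin{proof}
By \eqref{Eq:Associator} and symmetry, $t_a\,xy=t_a\,yx$. Hence $k=(xy)(yx)^{-1}\ne 1$ satisfies $t_ak=t_a$, which forces $ak=a^*$ and $a^*k=a$. So $k=s_a$ and $s_a^2=1$.

Let $z\in L$. If $z$ commutes with $a$, then it commutes with $s_a=1+t_aa^{-1}$. Otherwise conjugation by $z$ in the group $\langle a,z\rangle$ interchanges $a$ and $a^*$, so $s_a^z=s_a^{-1}=s_a$. Hence $s_a$ is central.
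\end{proof}

\section{RA2 loops recovered from their axes}\label{Sc:Main}

In this section we complete the classification. The two families correspond to the presence and the absence of a pure axis.

\begin{proposition}\label{Pr:Pure}
Let $L$ be an RA2 loop with a pure axis $a$, and let $A=\rad{\beta_a}$. Then $L\cong O(A,*,\lambda,\mu)$ for a Cayley quadruple $(A,*,\lambda,\mu)$.
\end{proposition}
\begin{proof}
By Proposition \ref{Pr:Form} and Subsection \ref{Ss:Forms}, $A$ is a normal subloop containing $a$, and $L/A$ is a vector space over $\F$ of dimension at least $2$. Call $x,y\in L$ \emph{independent} if they lie in distinct nontrivial cosets of $A$.

\textit{The quotient $L/A$.} Let $x\notin A$ and choose $y$ with $\beta_a(x,y)=1$. Then also $\beta_a(x,ay)=1$. Since $a$ is pure, $x$ commutes with $y$ and with $ay$. By Lemma \ref{Lm:Triple}(i), $x$ does not commute with $a$. Thus $\chi_a=1$ on $L\setminus A$, and \eqref{Eq:Beta} gives $\beta_a(x,y)=1$ for all independent $x$, $y$. In particular, independent elements commute. If $x$, $y$, $z$ had linearly independent images in $L/A$, we would get $1=\beta_a(x,yz)=\beta_a(x,y)+\beta_a(x,z)=0$. Hence $|L/A|=4$.

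\textit{The noncentral elements of $A$.} Let $c\in A$ and let $x$, $y$ be independent. Then $[y,x]=[cy,x]=0$, so $(c,x,y)=[c,x]y$ by \eqref{Eq:A1}. Interchanging $x$ and $y$, we see that the conditions $[c,x]=0$, $(c,x,y)=0$ and $[c,y]=0$ are equivalent. Any two elements of $L\setminus A$ are independent of a common third element. Therefore $c$ commutes either with all elements of $L\setminus A$ or with none. Let $A_1$ be the set of all $c\in A$ of the second kind, and note that $a\in A_1$.

Let $c\in A_1$. By Proposition \ref{Pr:Axis}, $c$ is an axis. We have $\chi_c=1$ on $L\setminus A$, and so $\beta_c(x,y)=1$ for all independent $x$, $y$. Let $d\in A$ and $y\notin A$, and choose $x$ independent of $y$. Then $\beta_c(d,y)=\beta_c(dx,y)+\beta_c(x,y)=0$, and consequently $\chi_c(d)=\beta_c(d,y)+\chi_c(dy)+\chi_c(y)=0$. Since $L\setminus A$ generates $L$, the equality $\beta_c(d,y)=0$ holds for all $y\in L$. By \eqref{Eq:Associator}, every $c\in A_1$ satisfies
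\begin{equation}\label{Eq:AAL}
    [c,d]=0\quad\text{and}\quad (c,d,y)=0\quad\text{for all }d\in A,\ y\in L.
\end{equation}

\textit{The remaining elements of $A$.} Let $c\in A\setminus A_1$. By \eqref{Eq:AAL} for the element $a$, the subloop $\langle a,c,y\rangle$ is a group for every $y\in L$. For $y\notin A$ this gives $(ca)^y=ca^*\ne ca$, so $ca\in A_1$. Every $d\in A$ then commutes with $a$ and with $ca$, and hence with $c$, because $\langle a,c,d\rangle$ is a group. Thus $c$ commutes with all of $L$ and is central. In particular, \eqref{Eq:AAL} holds for every $c\in A$.

\textit{The Cayley quadruple.} By \eqref{Eq:AAL}, $A$ is an abelian group. Put $c^*=c$ for $c\in A\setminus A_1$. Then $c^*=c^x$ for all $c\in A$ and $x\notin A$, and $c^*\in A$ by normality. Since $\langle c,d,x\rangle$ is a group for $c,d\in A$, we have $(cd)^*=c^*d^*$. Also $c^{**}=(c^x)^{x^{-1}}=c$ and $a^*\ne a$. So $*$ is an automorphism of order $2$.

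Choose independent $u$, $v$, and let $\lambda=u^2$ and $\mu=v^2$. These elements lie in $A\setminus A_1$, so they are central and fixed by $*$. By Lemma \ref{Lm:Trace}, $c+c^*$ is central and $[c,x]=(c+c^*)x$ for all $c\in A_1$ and $x\notin A$. The same is trivially true for $c\in A\setminus A_1$. Lemma \ref{Lm:Recognition} with $S=\F L$ shows that $(c,i)\mapsto c\cdot u^{i_1}v^{i_2}$ is a homomorphism $O(A,*,\lambda,\mu)\to L$. It is bijective because $1$, $u$, $v$, $uv$ represent the four cosets of $A$.
\end{proof}

\begin{proposition}\label{Pr:NoPure}
Let $L$ be an RA2 loop with no pure axis. Then $|L'|=2$.
\end{proposition}
\begin{proof}
Axes exist by Corollary \ref{Cr:AxesExist}. By Lemma \ref{Lm:NotPure}, $s_a$ is central of order $2$ for every axis $a$, and then $t_a=(1+s_a)a$.

\textit{The element $s_a$ does not depend on $a$.} Suppose that $a$, $b$ are axes with $s_a\ne s_b$. If $(a,b,x)\ne 0$ for some $x\in L$, then by \eqref{Eq:Associator} the two loop elements occurring in $(a,b,x)$ differ by the factor $s_a$ and also by the factor $s_b$, which is impossible. Hence $b\in\rad{\beta_a}$.

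Let $\beta_a(x,y)=1$. Then also $\beta_a(xb,y)=1$. By Lemma \ref{Lm:NotPure}, both $[x,y]$ and $[xb,y]$ are annihilated by $1+s_a$. By \eqref{Eq:A1}, Lemma \ref{Lm:Trace} and \eqref{Eq:Associator},
\begin{displaymath}
    [xb,y]+[x,y]b=x[b,y]+(x,b,y)=\big(\chi_b(y)+\beta_b(x,y)\big)(1+s_b)(b\cdot xy).
\end{displaymath}
As $(1+s_a)(1+s_b)\ne 0$, multiplication by $1+s_a$ shows that $\chi_b(y)=\beta_b(x,y)$. By symmetry,
\begin{equation}\label{Eq:Compare}
    \chi_b(x)=\chi_b(y)=\beta_b(x,y)\quad\text{whenever }\beta_a(x,y)=1.
\end{equation}
By the last paragraph of Subsection \ref{Ss:Forms}, $\chi_b$ is therefore constant on $L\setminus\rad{\beta_a}$.

Since $a$ is not pure, we can choose $x$, $y$ with $\beta_a(x,y)=1$ and $xy=s_a\cdot yx$. Lemma \ref{Lm:NotPure} for the axis $b$ then forces $\beta_b(x,y)=0$. By \eqref{Eq:Compare}, $\chi_b$ vanishes on $L\setminus\rad{\beta_a}$. Now let $r\in\rad{\beta_a}$. For $z\notin\rad{\beta_a}$ we have $rz\notin\rad{\beta_a}$, and so $\beta_b(r,z)=\chi_b(r)$ by \eqref{Eq:Beta}. None of $x$, $y$, $xy$ lies in $\rad{\beta_a}$. Hence
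\begin{displaymath}
    \chi_b(r)=\beta_b(r,xy)=\beta_b(r,x)+\beta_b(r,y)=\chi_b(r)+\chi_b(r)=0.
\end{displaymath}
Thus $\chi_b$ vanishes on $L$, although $b$ has two conjugates. This contradiction shows that $s=s_a$ is the same for all axes $a$.

\textit{The quotient $G=L/\langle s\rangle$ is a group.} Suppose that $g,h,k\in L$ do not associate. By Corollary \ref{Cr:AxesExist}, $\langle g,h,k\rangle=\langle a,u,v\rangle$ for an axis $a$, and $(a,u,v)=(1+s)(a\cdot uv)$ by \eqref{Eq:Associator}. So the images of $a$, $u$, $v$ associate in $G$. By Moufang's theorem, the image of $\langle g,h,k\rangle$ is a group. Hence all triples associate in $G$.

\textit{The group $G$ is abelian.} Write $\bar g$ for the image of $g$ in $G$. If $(g,h,k)\ne 0$, then the two values of Lemma \ref{Lm:TwoValues} have the same image in $G$. Hence $\bar g\bar h\bar k=\bar h\bar g\bar k$, and $\bar g$ commutes with $\bar h$.

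Let $g\notin\nuc{L}$, choose $h$, $k$ with $(g,h,k)\ne 0$, and let $w\in L$. By Lemma \ref{Lm:Triple}(iii) and the previous paragraph, $\bar g$ commutes with $\bar w$ or with $\bar w\bar h$. As it commutes with $\bar h$, it commutes with $\bar w$ in both cases. So $\bar g\in Z(G)$. Since $L\setminus\nuc{L}$ generates $L$, the group $G$ is abelian. Finally, $L$ is not a group, and so $L'=\langle s\rangle$.
\end{proof}

\begin{theorem}[Classification of RA2 loops]\label{Th:Main}
Let $L$ be a loop and let $R$ be a nonzero commutative associative unital ring of characteristic $2$. Then $RL$ is alternative but not associative if and only if at least one of the following holds:
\begin{enumerate}
\item[(i)] $L$ is a nonassociative Moufang loop with $|L'|=2$, that is, $L$ is isomorphic to a loop $B_\theta$ of Definition $\ref{Df:Twisted}$,
\item[(ii)] $L$ is isomorphic to $O(A,*,\lambda,\mu)$ for some Cayley quadruple $(A,*,\lambda,\mu)$.
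\end{enumerate}
\end{theorem}
\begin{proof}
The two descriptions in (i) agree by Proposition \ref{Pr:Twisted}. The loops in (i) and (ii) are RA2 by Proposition \ref{Pr:Twisted} and Theorem \ref{Th:Construction}. Conversely, an RA2 loop with a pure axis satisfies (ii) by Proposition \ref{Pr:Pure}, and an RA2 loop without one satisfies (i) by Proposition \ref{Pr:NoPure}.
\end{proof}

\begin{corollary}
The isomorphism classes of RA2 loops $L$ with $|L'|>2$ are in bijection with the isomorphism classes of triples $(A,*,H)$, where $A$ is an abelian group, $*$ is an automorphism of $A$ of order $2$ with $|D(A)|>2$, and $H$ is a subgroup of $A^+/N(A)$ of order at most $4$.
\end{corollary}
\begin{proof}
Combine Theorems \ref{Th:Main} and \ref{Th:Iso} with Proposition \ref{Pr:Properties}(iv), taking for $H$ the subgroup generated by the images of $\lambda$ and $\mu$.
\end{proof}

\end{document}
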